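\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Dom}{\mathrm{Dom}\,}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddx}{\tfrac{\mathrm{d}}{\mathrm{d}x}}

\begin{document}

\title{Boundary conditions and the $KK$-bordism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

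\begin{abstract}
Deeley, Goffeng and Mesland proved that the bounded transform identifies the $KK$-bordism group $\Omega_*(\A,B)$ with $KK_*(A,B)$ for countably generated algebras, for Lipschitz algebras of Lipschitz manifolds and for smooth algebras of \'etale groupoids. We give a short proof that treats the three cases at once. It rests on a single bordism: the product cylinder on a cycle, with boundary conditions for which the cylinder operator has an explicit inverse. This shows that two cycles on the same bimodule are bordant whenever their normalized operators are at distance less than $2$. An operator homotopy therefore only has to be lifted at finitely many times.
\end{abstract}

\maketitle

\section{Introduction}

Baaj and Julg \cite{BJ} showed that Kasparov's $KK$-classes can be represented by unbounded cycles. Hilsum \cite{Hil} introduced a notion of bordism for such cycles, modelled on Dirac operators on manifolds with boundary. For a dense $*$-subalgebra $\A$ of a $C^*$-algebra $A$, the bordism classes form a group \cite{DGM}, and the bounded transform is a homomorphism
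$$\beta:\Omega_*(\A,B)\to KK_*(A,B).$$
Following Deeley, Goffeng and Mesland \cite{Mon}, we call $\A$ \emph{$\Omega_*$-admissible} if $\beta$ is bijective for every $C^*$-algebra $B$. The main analytic result of their monograph, \cite[Theorems 4 and 11.1]{Mon}, establishes admissibility for three classes of algebras. The purpose of this paper is to give a simpler proof.

\subsection{Homotopies versus boundary conditions}

The difficulty lies in injectivity. Lifting a bounded homotopy does not return the unbounded operators one started from, and a path of unbounded operators is not yet a bordism. For homotopy relations, the first problem was solved by Kaad \cite{Kaad} and by van den Dungen and Mesland \cite{DM}.

The proof in \cite{Mon}, which is the only one for bordism known to us, follows Kaad. It makes cycles Lipschitz regular by order reduction, which requires cylinder operators for paths with varying domains. It compares cycles with the same phase through a homotopy of the representation and \cite[Proposition 6.2]{Kaad}, and it fills in weakly degenerate cycles by a half-infinite cylinder with a growing potential. See \cite[Sections 4.3, 6 and 11]{Mon}. Passing beyond countably generated algebras further requires order reduction of bordisms, and invariance of $\Omega_*$ under functional calculus and complex interpolation \cite[Sections 8.5 and 9.1]{Mon}.

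We use none of these steps. The operator is kept constant along the cylinder, and only a boundary condition is chosen. The analysis then consists of solving $u'+Du=f$ by Fourier series.

\subsection{Main results and overview}

For a self-adjoint regular operator $D$ we write
$$\tau(D):=\tanh(D/2).$$
A \emph{symmetry} is a self-adjoint unitary. Words in brackets apply to even cycles only.

\begin{mainthm}
\label{mainbord}
Let $\A\subseteq A$ be any dense $*$-subalgebra.
\begin{enumerate}
\item An $(\A,B)$-cycle $(\E,D)$ is a boundary if there is an (odd) symmetry $K$ commuting with $A$ such that $K+\tau(D)$ is invertible.
\item Two $(\A,B)$-cycles $(\E,D_0)$ and $(\E,D_1)$ on the same bimodule are bordant if $\|\tau(D_0)-\tau(D_1)\|<2$.
\end{enumerate}
\end{mainthm}

Here $K$ need not preserve $\Dom D$, and the domains of $D_0$ and $D_1$ may be unrelated. With Theorem \ref{mainbord} at hand, admissibility only requires that individual Kasparov modules can be lifted. A compactness condition on $\A$ guarantees this (Definition \ref{lsc}), and we obtain the theorem of \cite{Mon}.

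\begin{mainthm}
\label{mainadm}
The following $*$-algebras are $\Omega_*$-admissible.
\begin{enumerate}
\item Every countably generated dense $*$-subalgebra of a $C^*$-algebra.
\item $\Lip_0(X)\subseteq C_0(X)$ for every separable, locally compact metric space $X$, in particular for Lipschitz manifolds.
\item $C^\infty_c(\G)\subseteq C^*(\G)$ for every \'etale groupoid $\G$ over an open subset of a compact metrizable space.
\end{enumerate}
Moreover, $\beta:\Omega_*^\Gamma(\C,B)\to KK_*^\Gamma(\C,B)$ is an isomorphism for every countable discrete group $\Gamma$.
\end{mainthm}

As in the proofs in \cite{Mon}, manifolds and groupoids are second countable and $\Gamma$ acts trivially on $B$. Item (2) is more general than its counterpart in \cite{Mon}, where the proof is written for compact Lipschitz manifolds.

Several of the ideas have precedents. Theorem \ref{mainbord}(1) extends the vanishing results for Clifford symmetric and spectrally degenerate cycles in \cite{DM} and \cite[Section 6.3]{Mon}. Our boundary conditions are abstract forms of the Atiyah--Patodi--Singer and transmission conditions, see \cite[Examples 7.27 and 7.28]{BB}, and \eqref{inverse} below is a resolvent formula of Krein type. On manifolds, the link between elliptic boundary conditions and the vanishing of the boundary class goes back to \cite{BDT,Gong}. The lifting argument is that of Baaj and Julg, with a cut-off inserted. Its use of an approximate unit to prove self-adjointness is in the spirit of \cite{MR}.

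Section \ref{secprelim} fixes notation and states the results we quote. Theorem \ref{mainbord} is proved in Section \ref{secbord}. Section \ref{seciso} contains the lifting argument and the isomorphism theorem, and Section \ref{secex} deduces Theorem \ref{mainadm}.

\section{Cycles, bordisms and Kasparov modules}
\label{secprelim}

We use the definitions of \cite[Sections 2 and 5]{Mon}. Hilbert $C^*$-modules are countably generated, and left actions need not be essential. We write $-\E$ for $\E$ with the opposite grading, and $-\E=\E$ if $\E$ is ungraded. The algebraic tensor product is denoted by $\odot$.

\subsection{Chains and cycles}

For a regular operator $T$, let $\Lip(T)$ be the $*$-algebra of adjointable operators $a$ such that $a$ and $a^*$ preserve $\Dom T$ and have bounded commutators with $T$. A \emph{symmetric $(\A,B)$-chain} $(\E,D)$ consists of a (graded) Hilbert $(A,B)$-bimodule and an (odd) symmetric regular operator with $\A\subseteq\Lip(D)$. It is \emph{half-closed} if $a\Dom D^*\subseteq\Dom D$ and $a(1+D^*D)^{-1}\in\K_B(\E)$ for all $a\in\A$. It is a \emph{cycle} if in addition $D=D^*$. The opposite of a cycle is isomorphic to $(-\E,-D)$.

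The function $\tanh(\lambda/2)-\lambda(1+\lambda^2)^{-1/2}$ vanishes at infinity, so the bounded transform of a cycle satisfies
$$\beta[\E,D]=[\E,\tau(D)].$$

If $G\in\End_B^*(\E)$ is self-adjoint with dense range, then $G^{-1}$ is self-adjoint and regular. Indeed, $G^{-1}$ is closed and symmetric, and $(G^{-1}\pm i)G=1\pm iG$ is surjective \cite[Lemma 9.8]{Lance}. This is the only regularity criterion we need.

\subsection{Cylinders and bordisms}

The following notation covers both parities. Let $(\E,D)$ be a cycle and $X$ an (odd) operator on $\E$. If $\E$ is graded by $\gamma$, put $\hat\E:=\E$ without its grading, $\hat X:=X$ and $\sigma:=i\gamma$. If $\E$ is ungraded, put $\hat\E:=\E\oplus\E$, graded by $1\oplus(-1)$, and
$$\hat X:=\begin{pmatrix}X&0\\0&-X\end{pmatrix},\qquad \sigma:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
In both cases $\sigma^*=\sigma^{-1}=-\sigma$, and $\sigma$ commutes with $A$ and anticommutes with $\hat X$. The suspension $\Psi(D)$ is the closure in $L^2[0,1]\boxtimes\hat\E$ of
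$$\sigma\big(\ddx+\hat D\big)\quad\text{on}\quad \mathcal C:=C_c^\infty(0,1)\odot\Dom\hat D.$$

\begin{define}
\label{bordism}
Let $(\Nn,T)$ be a symmetric $(\A,B)$-chain of parity opposite to that of the cycle $(\E,D)$. Let $p$ be a projection on $\Nn$ commuting with $A$ and $\theta:p\Nn\to L^2[0,1]\boxtimes\hat\E$ an isomorphism of bimodules, both even if $\Nn$ is graded. For a function $\phi$ on $[0,1]$, set $b(\phi):=\phi(1)(1-p)+\theta^{-1}\phi\theta p$. These data form a \emph{bordism with boundary $(\E,D)$} if:
\begin{enumerate}
\item[a)] $b(\phi)\Dom T^*\subseteq\Dom T$ for $\phi\in C_c^\infty(0,1]$;
\item[b)] for $\phi\in C_c^\infty(0,1)$ we have $\theta b(\phi)\Dom T=\phi\Dom\Psi(D)$, and $T=\theta^{-1}\Psi(D)\theta$ on $b(\phi)\Dom T$;
\item[c)] $b(\phi_1)Tb(\phi_2)=0$ for $\phi_1,\phi_2\in C^\infty[0,1]$ with $\phi_1\phi_2=0$;
\item[d)] $b$ makes $(\Nn,T)$ a half-closed $(C_c^\infty((0,1],\A),B)$-chain.
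\end{enumerate}
\end{define}

If no topology on $\A$ is specified, $C_c^\infty((0,1],\A)$ means $C_c^\infty(0,1]\odot\A$. One may also use a Banach, Fr\'echet or LF topology finer than the norm topology. The map $\A\to\Lip(D)$ is then continuous by the closed graph theorem. We only use that these functions are $C^1$ for the norm $\|a\|+\|[D,a]\|$.

Two cycles are \emph{bordant} if the sum of one with the opposite of the other is a boundary. By \cite[Proposition 2.22 and Theorem 2.24]{DGM}, this is an equivalence relation whose classes form an abelian group $\Omega_*(\A,B)$ under direct sum. By \cite[Theorem 6.2]{Hil}, $\beta$ is well defined on this group.

\begin{remark}
\label{zero}
If $A$ acts by zero in a cycle $\mathfrak Y$, then $[\mathfrak Y]=0$. Indeed, the countable direct sum $\mathfrak Y^\infty$ is then a cycle, and $\mathfrak Y+\mathfrak Y^\infty\cong\mathfrak Y^\infty$.
\end{remark}

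\subsection{Kasparov modules}

A Kasparov module $(\E,F)$ is \emph{degenerate} if $[F,a]$, $a(F^2-1)$ and $a(F-F^*)$ vanish for all $a\in A$. Like \cite{Mon}, we use the classical description of $KK$-theory by operator homotopies.

\begin{theorem}[{\cite{Kas,Ska}, see \cite[Theorem 18.5.3]{Bla}}]
\label{oh}
Let $A$ be separable and $[\E,F]=0$ in $KK_*(A,B)$. Then there are a degenerate module $(\E',F')$ and a norm-continuous path of Kasparov modules $(\E\oplus\E',F_s)_{s\in[0,1]}$ such that $F_0=F\oplus F'$ and $F_1$ is degenerate.
\end{theorem}

The theorem is often stated for $\sigma$-unital $B$, which implies the general case. A countably generated homotopy $\mathcal H$ is induced from $\overline{\mathcal H B_0}$, where $B_0\subseteq B$ is a $\sigma$-unital hereditary subalgebra containing the values of the inner products of the generators.

If $F$ is a self-adjoint contraction, we may assume the same of $F'$ and all $F_s$. To arrange this, apply $\lambda\mapsto\max(-1,\min(1,\lambda))$ to their real parts. For a self-adjoint contraction $F$ we use the standard double \cite[Section 17.6]{Bla}
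\begin{equation}
\label{double}
\tilde\E:=\E\oplus(-\E),\qquad \tilde F:=\begin{pmatrix}F&(1-F^2)^{1/2}\\(1-F^2)^{1/2}&-F\end{pmatrix},
\end{equation}
where $A$ acts by zero on the second summand. This is a Kasparov module, and $\tilde F$ is a symmetry that depends norm-continuously on $F$. If $F$ is degenerate, then $\tilde F$ commutes with $A$.

\section{$KK$-bordisms from boundary conditions}
\label{secbord}

Fix an $(\A,B)$-cycle $(\E,D)$ and put $\Nn:=L^2[0,1]\boxtimes\hat\E$. Let $L$ be the maximal realization of $\ddx+\hat D$, that is, the adjoint of $-\ddx+\hat D$ on $\mathcal C$. It is a closed operator. To speak of boundary values, we restrict it to
$$\W:=\Dom L\cap C([0,1],\hat\E).$$
The following is the precise form of Theorem \ref{mainbord}(1).

\begin{theorem}
\label{cylinder}
Let $K$ be an (odd) symmetry on $\E$ commuting with $A$ such that $K+\tau(D)$ is invertible. Define $T:=\sigma L$ on
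$$\Dom T:=\{u\in\W:\ \hat Ku(0)=-u(0),\ \hat Ku(1)=u(1)\}.$$
Then $T$ is self-adjoint and regular. With $p=1$ and $\theta=\mathrm{id}$, the chain $(\Nn,T)$ is a bordism with boundary $(\E,D)$.
\end{theorem}

We first describe $\W$. The functions $e^{i\omega x}$ with $\omega\in\pi(2\Z+1)$ form an orthonormal basis of $L^2[0,1]$. Thus each $f\in\Nn$ has a norm-convergent expansion $f=\sum_\omega e^{i\omega x}f_\omega$. Put $r_\omega:=(i\omega+\hat D)^{-1}$ and define $R:\Nn\to\Nn$ and $P:\hat\E\to\Nn$ by
$$Rf:=\sum_\omega e^{i\omega x}r_\omega f_\omega,\qquad P\xi:=\sum_\omega e^{i\omega x}r_\omega\xi.$$
The norms $\|r_\omega\|\le|\omega|^{-1}$ are square summable, so $R$ and $P$ are norm limits of their finite truncations. They are therefore adjointable, and $aR$ and $aP$ are compact for $a\in A$.

\begin{lemma}
\label{ode}
The map $u\mapsto(Lu,\,u(0)+u(1))$ is a bijection $\W\to\Nn\oplus\hat\E$. Its inverse sends $(f,\xi)$ to $u=Rf+P\xi$, and this element satisfies
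\begin{equation}
\label{jump}
u(0)-u(1)=2\sum_\omega r_\omega f_\omega+\tau(\hat D)\xi.
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $I$ of frequencies and $x\in[0,1]$, the Cauchy--Schwarz inequality gives
$$\Big\|\sum_{\omega\in I}e^{i\omega x}r_\omega f_\omega\Big\|\le\Big(\sum_{\omega\in I}\omega^{-2}\Big)^{1/2}\|f\|.$$
So the series for $Rf$ converges uniformly, and $(Rf)(0)=-(Rf)(1)=\sum r_\omega f_\omega$. The identity $LRf=f$ holds for finite Fourier sums, and hence for all $f$ because $L$ is closed.

Next let $k_x(\lambda):=e^{-x\lambda}/(1+e^{-\lambda})$ for $x\in[0,1]$ and $\lambda\in\R$. Then
$$0\le k_x\le1,\quad k_0+k_1=1,\quad k_0-k_1=\tau,\quad \int_0^1e^{-i\omega x}k_x(\lambda)\,\mathrm dx=\frac1{i\omega+\lambda}.$$
For $\xi$ in the dense submodule $\{g(\hat D)\eta: g\in C_c(\R),\,\eta\in\hat\E\}$, the function $x\mapsto k_x(\hat D)\xi$ is a smooth solution of $u'+\hat Du=0$. By uniform approximation, it lies in $\W\cap\ker L$ for every $\xi\in\hat\E$. Its Fourier coefficients show that it equals $P\xi$. Hence $Rf+P\xi$ is a preimage of $(f,\xi)$ and satisfies \eqref{jump}.

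For injectivity, let $u\in\W$ satisfy $Lu=0$ and $u(0)+u(1)=0$. Take real functions $g,h\in C_c(\R)$ with $h(\lambda)=\lambda$ on the support of $g$. The continuous function $v:=g(\hat D)u$ solves $v'=-h(\hat D)v$ in the sense of distributions. Since $h(\hat D)$ is bounded, $v(x)=e^{-xh(\hat D)}v(0)$. Now $(1+e^{-h(\hat D)})v(0)=0$ forces $v=0$. As $g$ is arbitrary, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cylinder}]
\emph{The inverse of $T$.} Since $\sigma$ anticommutes with $\hat D$, we have
$$r_\omega\sigma^*=\sigma r_\omega^*=(r_\omega\sigma^*)^*.$$
So $R\sigma^*$ is self-adjoint, and $\sum r_\omega\sigma^*f_\omega=\sigma P^*f$. By Lemma \ref{ode}, the solutions of $\sigma Lu=f$ in $\W$ are the elements $u=R\sigma^*f+P\xi$ with $\xi\in\hat\E$. They satisfy
$$u(0)+u(1)=\xi,\qquad u(0)-u(1)=2\sigma P^*f+\tau(\hat D)\xi.$$
The operators $1\pm\hat K$ have orthogonal ranges, so the two boundary conditions amount to the single equation $(1+\hat K)u(0)=(1-\hat K)u(1)$. In terms of $\xi$, this reads
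$$(\hat K+\tau(\hat D))\xi=-2\sigma P^*f.$$
The function $\tau$ is odd, so $\hat K+\tau(\hat D)$ is invertible by hypothesis. Therefore $T$ is bijective, with
\begin{equation}
\label{inverse}
T^{-1}=R\sigma^*-2P(\hat K+\tau(\hat D))^{-1}\sigma P^*.
\end{equation}
This operator is self-adjoint, because the skew-adjoint $\sigma$ anticommutes with $\hat K+\tau(\hat D)$. Its range contains the dense submodule $\mathcal C$. Hence $T$ is self-adjoint and regular. By \eqref{inverse}, $aT^{-1}$ is compact for $a\in A$. If $\hat\E$ is graded, then $L$ and $\hat K$ are even and $\sigma$ is odd, so $T$ is odd.

\emph{Conditions \textup{a)}, \textup{c)} and \textup{d)}.} Elements $a\in\A$ and $\phi\in C^\infty[0,1]$, as well as their adjoints, preserve $\mathcal C$ and have bounded commutators with $-\ddx+\hat D$. By duality they preserve $\Dom L$. They also preserve continuity and commute with $\hat K$. So they preserve $\Dom T$, and
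$$[T,a]=\sigma[\hat D,a],\qquad [T,\phi]=\sigma\phi'.$$
Thus $(\Nn,T)$ is a symmetric chain. Condition a) holds as $T=T^*$, and c) holds because $\phi_1\phi_2=0$ implies $\phi_1\phi_2'=0$.

Any $\phi\in C_c^\infty((0,1],\A)$ is a $C^1$-limit, for the norm $\|a\|+\|[D,a]\|$, of its Bernstein polynomials. These lie in $C^\infty[0,1]\odot\A$. Since $T$ is closed, it follows that $\phi\in\Lip(T)$ and that $\phi T^{-1}$ is compact. This proves d).

\emph{Condition \textup{b)}.} We have $\Psi(D)\subseteq T$, since $T$ is closed and the two agree on $\mathcal C$. It remains to show that $\phi u\in\phi\Dom\Psi(D)$ for $\phi\in C_c^\infty(0,1)$ and $u\in\Dom T$. Choose $\psi\in C_c^\infty(0,1)$ with $\psi\phi=\phi$. By Lemma \ref{ode}, $\psi u=RL(\psi u)$. Hence the Fourier partial sums $v_n$ of $\psi u$ converge to it in the graph norm of $L$. Then $\psi v_n\in\mathcal C$ converges to $\psi^2u$ in the graph norm. So $\psi^2u\in\Dom\Psi(D)$, and $\phi u=\phi\psi^2u$.
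\end{proof}

\begin{remark}
In Definition \ref{bordism}, the boundary sits at $x=0$ and the end $x=1$ belongs to the interior. The boundary condition at $x=1$ is what closes off the cylinder. The one at $x=0$ serves to make $T$ invertible, which the definition permits.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainbord}(2)]
Consider the cycle $(\E\oplus(-\E),D_0\oplus(-D_1))$, and let $K$ be the flip of the two summands. This is an (odd) symmetry commuting with $A$. With $m:=\frac12(\tau(D_0)+\tau(D_1))$ and $d:=\frac12(\tau(D_0)-\tau(D_1))$, we have
$$K+\tau(D_0\oplus(-D_1))=\begin{pmatrix}m&1\\1&-m\end{pmatrix}+\begin{pmatrix}d&0\\0&d\end{pmatrix}.$$
The first matrix is self-adjoint with square $1+m^2\ge1$, and the second has norm less than $1$. So the sum is invertible and Theorem \ref{cylinder} applies.
\end{proof}

\section{The bounded transform for locally $\sigma$-compact $\A$}
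\label{seciso}

\begin{define}
\label{lsc}
A dense $*$-subalgebra $\A\subseteq A$ is \emph{locally $\sigma$-compact} if there are bounded sets $S_1\subseteq S_2\subseteq\cdots$ in $A$, and central elements $0\le z_n\le1$ of the unitalization of $A$, such that:
\begin{enumerate}
\item $\A$ is contained in the $*$-algebra generated by $\bigcup_nS_n$;
\item $z_na\to a$ for every $a\in A$;
\item each set $z_nS_n$ is relatively compact in norm.
\end{enumerate}
\end{define}

These conditions force $A$ to be separable. The reader interested only in countably generated algebras may take $S_n$ finite and $z_n=1$ throughout.

\begin{theorem}
\label{iso}
Every locally $\sigma$-compact $\A$ is $\Omega_*$-admissible.
\end{theorem}

The hypothesis enters through the following version of the Baaj--Julg lifting theorem.

\begin{lemma}
\label{lift}
Let $\A$ be locally $\sigma$-compact, and let $(\E,F)$ be a Kasparov $(A,B)$-module in which $F$ is a symmetry. Then there is an $(\A,B)$-cycle $(\E,D)$ such that $\|\tau(D)-F\|\le\frac14$ and $a(\tau(D)-F)$ is compact for all $a\in A$.
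\end{lemma}

We call such a $D$ a \emph{lift} of $F$.

\begin{proof}
\emph{An approximate unit.} Take a strictly positive $h\in\K_B(\E)$. Averaging over conjugation by $F$ (and by the grading), we may assume that $h$ commutes with $F$ (and is even). Choose an approximate unit of $\K_B(\E)$ of the form $f_k(h)$ with $f_k\in C_c((0,\infty),[0,1])$ and $f_k=1$ on $[1/k,\|h\|]$. Suitable convex combinations of its tails are quasicentral \cite{Arv}. This gives an approximate unit $(u_n)$ of positive contractions in $C^*(h)$ such that $\|[u_n,a]\|\to0$ for $a\in A$ and $u_nu_m=u_m$ for $n>m$.

Put $y_n:=\frac12(z_n+Fz_nF)$. This operator is positive, commutes with $F$, and differs from $z_n$ by a compact operator. Fix $n$, let $u$ run through the approximate unit, and set $w:=(1-u)y_n(1-u)$. Then $w-(1-u)^2z_n$ and $w-z_n(1-u)^2$ tend to zero in norm. Hence, uniformly for $a$ in the bounded set $S_n$,
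\begin{align*}
[w,a]&=[(1-u)^2,z_na]+o(1),\\
w[F,a]&=(1-u)^2[F,z_na]-(1-u)^2[F,z_n]a+o(1).
\end{align*}
Both right hand sides tend to zero uniformly on $S_n$, because $z_nS_n$ is relatively compact and $[F,z_na]$ and $[F,z_n]$ are compact operators. Note that $[wF,a]=w[F,a]+[w,a]F$. After passing to a subsequence of $(u_n)$, the operators $w_n:=(1-u_n)y_n(1-u_n)$ therefore satisfy
\begin{equation}
\label{small}
\|[w_nF,a]\|\le2^{-n}\quad(a\in S_n),\qquad \|[y_k,u_n]\|\le2^{-n}\quad(k\le n).
\end{equation}

\emph{The operator.} Let $\Delta_m:=2+w_1+\dots+w_m$. Since $w_nu_m=0$ for $n>m$, the sum $2+\sum_nw_n$ is finite on each element of the dense submodule $\E_0:=\bigcup_mu_m\E$. Its closure $\Delta$ is symmetric and satisfies $\Delta\ge\Delta_m\ge2$, so it is injective with closed range. By \eqref{small}, $\|[\Delta_m,u_m]\|\le m2^{-m}$. Thus for every $\xi\in\E$,
$$\Delta u_m\Delta_m^{-1}\xi=u_m\xi+[\Delta_m,u_m]\Delta_m^{-1}\xi\longrightarrow\xi.$$
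So $\Delta$ is bijective. Its inverse is self-adjoint, has dense range and commutes with $F$. Hence $\Delta$ and the (odd) operator $D:=F\Delta$ are self-adjoint and regular. Moreover $\tau(D)=F\tanh(\Delta/2)$, so
$$\|\tau(D)-F\|\le1-\tanh1<\tfrac14.$$

\emph{Commutators.} Let $a$ or $a^*$ belong to $\bigcup_nS_n$. By \eqref{small}, $[F\Delta_m,a]$ converges in norm to an adjointable operator $\delta$. We obtain
$$\langle D\eta,a\xi\rangle=\langle\eta,aD\xi+\delta\xi\rangle$$
for $\xi,\eta$ in the core $\E_0$, and hence for $\xi,\eta\in\Dom D$. Since $D=D^*$, it follows that $a\xi\in\Dom D$ and $[D,a]=\delta$. Therefore $\A\subseteq\Lip(D)$.

\emph{Local compactness.} Let $q$ be the quotient map modulo $\K_B(\E)$ and put $\bar z_m:=(z_1+\dots+z_m)/m$. We have $\Delta^{-1}\Delta_m\Delta^{-1}\le\Delta^{-1}\le1$ and
$$q(\Delta_m)=q(2+m\bar z_m)\ge m\,q(\bar z_m)^2.$$
Hence $\|q(\bar z_m\Delta^{-1})\|\le m^{-1/2}$. Since $a\bar z_m\to a$, the operator $a\Delta^{-1}$ is compact for every $a\in A$. So are $a(1+D^2)^{-1}$ and $a(\tau(D)-F)=a(\tanh(\Delta/2)-1)F$.
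\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
By \eqref{double}, every class in $KK_*(A,B)$ is represented by a symmetry. Lemma \ref{lift} then shows that $\beta$ is surjective.

For injectivity, note first that any lift $D_K$ of a symmetry $K$ commuting with $A$ is a boundary. Indeed, $K+\tau(D_K)$ is within $\frac14$ of $2K$ and hence invertible, so Theorem \ref{mainbord}(1) applies.

Now let $(\E,D)$ be a cycle with $[\E,\tau(D)]=0$. Take $(\E',F')$ and a path $(F_s)$ of self-adjoint contractions from Theorem \ref{oh}, with $F_0=\tau(D)\oplus F'$. The doubles $\tilde F_s$ form a norm-continuous path of symmetries on $\mathcal F:=\tilde\E\oplus\tilde\E'$. Both $\tilde F'$ and $\tilde F_1$ commute with $A$. Choose a lift $D'$ of $\tilde F'$ and put
$$D_0:=D\oplus(-D)\oplus D'\quad\text{on}\quad\mathcal F.$$
The second summand has zero class by Remark \ref{zero}, and the third by the previous paragraph. So $[\mathcal F,D_0]=[\E,D]$. From \eqref{double} we read off that $\|\tau(D_0)-\tilde F_0\|\le1$.

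Choose $0=s_0<\dots<s_n=1$ with $\|\tilde F_{s_j}-\tilde F_{s_{j-1}}\|\le\frac12$. For $1\le j\le n$, let $D_j$ be any lift of $\tilde F_{s_j}$. Then
$$\|\tau(D_j)-\tau(D_{j-1})\|\le\tfrac14+\tfrac12+1<2.$$
By Theorem \ref{mainbord}(2), $[\mathcal F,D_0]=\dots=[\mathcal F,D_n]$. The last class vanishes because $D_n$ is a lift of $\tilde F_1$.
\end{proof}

\section{Examples of $\Omega_*$-admissible algebras}
\label{secex}

We now prove Theorem \ref{mainadm}. By Theorem \ref{iso}, its three items follow once we exhibit sets $S_n$ and elements $z_n$ as in Definition \ref{lsc}.

\subsection{Countably generated algebras}

Let $S_n$ consist of the first $n$ generators, and take $z_n=1$. This proves item (1).

\subsection{Lipschitz functions}

Let $X$ be a separable, locally compact metric space, and let $\Lip_0(X)$ be the algebra of Lipschitz functions vanishing at infinity. Let $S_n\subseteq\Lip_0(X)$ consist of the functions whose supremum norm and Lipschitz constant are at most $n$. Choose an approximate unit $z_n\in C_c(X,[0,1])$. Then $z_nS_n$ is relatively compact by the Arzel\`a--Ascoli theorem. This proves item (2).

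\subsection{Groupoid algebras}

In \cite[Section 13]{Mon}, the unit space of $\G$ is embedded in the product $Y$ of the Hilbert cube and a Cantor set. A function on $Y$ is called smooth if it is locally constant in the Cantor variable and depends smoothly on finitely many cube coordinates. Such functions are Lipschitz for the usual metric on the compact space $Y$. Each element of $C_c^\infty(\G)$ is a finite sum of functions $f\in C_c(U)$, where $U$ is an open bisection, $f=g\circ s|_U$ for a smooth $g$, and $s$ is the source map. Using the range map instead produces the adjoints of these functions.

Let $U_1,U_2,\dots$ be the bisections that are finite unions of members of a countable base of $\G$. Every compact subset of an open bisection $U$ lies in some $U_j\subseteq U$. Let $S_n$ consist of those $f\in C_c(U_j)$ with $j\le n$ that are of the form $g\circ s|_{U_j}$, where $g\in C(Y)$ has supremum norm and Lipschitz constant at most $n$. The sets $S_n$ generate a $*$-algebra containing $C_c^\infty(\G)$.

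On $C_c(U_j)$, the full $C^*$-norm is bounded by the supremum norm. So $S_n$ is relatively compact by the Arzel\`a--Ascoli theorem, and we take $z_n=1$. This proves item (3), for the full as well as the reduced completion. It covers the groupoids listed in \cite[Theorem 4]{Mon}: countable groups, transformation groupoids, Deaconu groupoids and AF-groupoids.

\subsection{Discrete groups}

The last assertion of Theorem \ref{mainadm} is a translation of the case $\A=\C[\Gamma]$. In a $\Gamma$-equivariant $(\C,B)$-chain $(\E,D)$, the left action is given by a projection $e\in\Lip(D)$. The group acts by (even) unitaries $U_g$ that commute with $e$ and preserve $\Dom D$, and $D-U_gDU_g^*$ becomes bounded after multiplication by $e$ on either side. In an equivariant bordism, both chains as well as $p$ and $\theta$ are equivariant.

A representation $\pi$ of $C^*(\Gamma)$ gives such data, with $e:=\pi(1)$ and $U_g:=\pi(g)+1-e$. Applied to cycles and bordisms, this defines a homomorphism
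$$j:\Omega_*(\C[\Gamma],B)\to\Omega_*^\Gamma(\C,B).$$
Applied to Kasparov modules, it gives the standard isomorphism $KK_*(C^*(\Gamma),B)\cong KK_*^\Gamma(\C,B)$, see \cite[Section 20.2]{Bla}. Thus $\beta\circ j$ is bijective by item (1), and the next proposition completes the proof of Theorem \ref{mainadm}.

\begin{prop}
The map $j$ is surjective.
\end{prop}

\begin{proof}
Let $(\E,D)$ be an equivariant cycle. By the closed graph theorem, $U_g$ is a bounded $B$-linear map on the Hilbert module $\Dom D$. It therefore satisfies $\langle U_g\xi,U_g\xi\rangle_D\le C_g\langle\xi,\xi\rangle_D$ for the graph inner product \cite[Theorem 2.8]{Pas}. Consequently $U_g$ preserves the domains of $\Psi(D)$ and of $D\oplus D\oplus\cdots$.

The operator $V:=eDe+(1-e)D(1-e)-D$ is bounded. Take the usual cylinder bordism from $(\E,D)$ to itself \cite{DGM}, with a collar at each end. Add to $\Psi(D)$ the bounded operator $\chi\sigma\hat V$, where $\chi$ is a real smooth function equal to $0$ on one collar and $1$ on the other. This is an equivariant bordism from $(\E,D)$ to
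$$(e\E,eDe)+\big((1-e)\E,(1-e)D(1-e)\big).$$
On the first summand $U_g\in\Lip(eDe)$, so its class is in the image of $j$. The second summand has zero left action, so its class vanishes as in Remark \ref{zero}.
\end{proof}

\end{document}
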